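\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dec}{\rightsquigarrow}

\begin{document}

\title{Sutured Floer homology and the depth of hierarchies and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\gamma)$ be a taut balanced sutured manifold with $H_2(M)=0$, and let $r$ be the rank of its sutured Floer homology. Juh\'asz proved that $2\lfloor\log_2 r\rfloor$ surface decompositions suffice to turn $(M,\gamma)$ into a product. We show that $2\log_3(3r/2)+1$ suffice. We also construct a taut foliation on $(M,\gamma)$ of depth at most $2\lfloor \log_2 r\rfloor$, and of depth at most $2\log_3(3r/2)$ if $M$ contains no incompressible torus. This proves a conjecture of Juh\'asz; the previous bound for foliations was linear in $r$. The instanton version of the argument proves a conjecture of Kronheimer and Mrowka relating $SU(2)$ representations of a knot group to the depth of foliations.
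\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology was introduced by Ozsv\'ath and Szab\'o \cite{OSknot} and by Rasmussen \cite{Ras}. For a knot $K$ in $S^3$, its highest non-zero Alexander grading is the genus $g(K)$ \cite{OSgenus}, and the group in that grading has rank one exactly when $K$ is fibred \cite{Ghiggini, Ni}. Both results rest on Gabai's theory of sutured manifolds \cite{Gabai}. Gabai cuts a knot complement down to a product by a finite sequence of surface decompositions, called a hierarchy, and turns a well groomed hierarchy into a taut foliation of finite depth. This gives two measures of how far a knot is from being fibred. One is the least length $d$ of a hierarchy, called the depth of the sutured manifold. The other is the least depth of a taut foliation.

Juh\'asz defined sutured Floer homology $SFH$ in \cite{J1} and described its behaviour under decompositions in \cite{J2}. In \cite{J3} he proved that a taut balanced sutured manifold with $H_2(M)=0$ and $\rk SFH(M,\gamma)<2^{k+1}$ has $d(M,\gamma)\le 2k$. It follows that $d(S^3(K))\le 2k+1$ when the top term of knot Floer homology has rank less than $2^{k+1}$, where $S^3(K)$ is the exterior of $K$ with two meridional sutures. Ghosh and Li \cite{GL} obtained the same bound from monopole and instanton homology. For foliations, the best bound known to us is $2^{k+6}$, due to Z.~Li \cite{Li}, which is linear in the rank.

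We improve both bounds. Throughout the paper,
$$\beta(r)=2\log_3(3r/2).$$
For knots in $S^3$ the result is as follows; see Corollary \ref{cor:knots} for a more general version.

\begin{mainthm}\label{thm:knot}
Let $K$ be a knot in $S^3$ and let $r=\rk\widehat{HFK}(K,g(K))$. Then
$$d(S^3(K))\le \beta(r)+1.$$
Every minimal genus Seifert surface of $K$ is a leaf of a taut foliation of the exterior, transverse to the boundary, of depth at most $2\lfloor\log_2 r\rfloor$. If $K$ is not a satellite with winding number zero, for instance if $K$ is hyperbolic, then the foliation can be chosen to have depth at most $\beta(r)$.
\end{mainthm}

If $r<2^{k+1}$, then $\beta(r)<1.27k+2$, so the coefficient of $k$ drops from $2$ to less than $1.27$. Moreover, $\lfloor\beta(r)\rfloor\le 2\lfloor\log_2 r\rfloor$ for every positive integer $r$, with strict inequality for $r\ge 8$. Theorem \ref{thm:knot} follows from the next two results.

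\begin{mainthm}\label{thm:hier}
Let $(M,\gamma)$ be a taut balanced sutured manifold with $H_2(M)=0$, and let $r=\rk SFH(M,\gamma)$. Then
$$d(M,\gamma)\le\beta(r)+1.$$
If $M$ contains no incompressible torus, then $d(M,\gamma)\le\beta(r)$, and $(M,\gamma)$ carries a taut foliation of depth at most $\beta(r)$.
\end{mainthm}

\begin{mainthm}\label{thm:fol}
Let $(M,\gamma)$ be a taut balanced sutured manifold with $H_2(M)=0$, and let $k\ge0$ be an integer. If
$$\rk SFH(M,\gamma)<2^{k+1}\quad\text{or}\quad\dim SHI(M,\gamma)<2^{k+1},$$
then $(M,\gamma)$ carries a taut foliation of depth at most $2k$.
\end{mainthm}

Here $SHI$ is the sutured instanton homology of Kronheimer and Mrowka \cite{KM}. Juh\'asz observed in \cite[Remark 7.7]{J3} that his hierarchy would give a foliation of depth at most $2k$ if its decompositions along product annuli were well groomed; see also \cite[Question 9.14]{J2}. The existence of such a foliation is recorded as Juh\'asz's conjecture in \cite[Conjecture 1.3]{Li}, and Theorem \ref{thm:fol} proves it. The instanton case implies a conjecture made in \cite{KM}, which we state as in \cite[Conjecture 1.4]{Li}.

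\begin{mainthm}\label{thm:KM}
Let $K$ be a knot in $S^3$. Suppose that the irreducible homomorphisms $\pi_1(S^3\setminus K)\to SU(2)$ sending a chosen meridian to $\mathbf{i}$ are non-degenerate and form fewer than $2^{k+1}$ conjugacy classes. Then the exterior of $K$ carries a taut foliation of depth at most $2k$ transverse to the boundary.
\end{mainthm}

The proofs have three new ingredients. First, we replace well groomed surfaces by the much larger class of \emph{sinkless} surfaces. Theorem \ref{thm:spin} shows that a sinkless hierarchy of length $n$ gives a taut foliation of depth at most $n$.

Secondly, Proposition \ref{prop:annuli} shows that one sinkless decomposition makes a horizontally prime sutured manifold reduced, up to product $1$-handles, and such handles do not lengthen hierarchies. We cut along a maximal non-separating system of product annuli. The difficulty is to orient all the annuli so that there is no sink in either $R_+(\gamma)$ or $R_-(\gamma)$. The condition $H_2(M)=0$ makes a certain determinant non-zero, and any non-zero term in its expansion provides the orientations.

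Thirdly, we treat torus boundaries separately. By Juh\'asz's theorem on the dimension of the sutured Floer polytope, the next decomposition divides the rank by at least three unless the reduced manifold is bounded by a torus. We cut along the incompressible tori that arise in this way at the very beginning. The regions between them can then be decomposed simultaneously.

The inductive scheme and the Floer homology estimates are taken from \cite{J3}, and from \cite{KM, GL} in the instanton case. Spinning a surface along the boundary is Gabai's construction \cite[Section 5]{Gabai}, and we describe its complement in the manner of Dippolito \cite{Dip}. Sinks are analogous to the sink disks of T.~Li \cite{TaoLi}. The ideas of carrying product regions through a hierarchy and of opening them along non-separating annuli appear in \cite{Li}, where each annulus may add one to the depth.

\section{Sutured manifolds}

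We use the terminology of \cite{Gabai} and \cite[Section 2]{J3}, and recall the conventions that matter here. Results of \cite{J3} are numbered as in the arXiv version.

\begin{note}
We write $I=[0,1]$, and often write $M$ for $(M,\gamma)$ and $R_\pm$ for $R_\pm(\gamma)$. A compact surface is \emph{open} if it has no closed components. The set $\gamma$ is always a union of annuli. We identify it with $s(\gamma)\times I$, and the \emph{fibres} $\{x\}\times I$ run from $R_-$ to $R_+$.
\end{note}

A sutured manifold is \emph{taut} if $M$ is irreducible and $R(\gamma)$ is incompressible and norm minimizing in $H_2(M,\gamma)$. It is \emph{balanced} if $M$ and $R(\gamma)$ have no closed components and $\chi(R_+)=\chi(R_-)$. If a suture of a connected taut $M$ bounds a disk in $M$, then $M$ is the product $D^2\times I$.

A \emph{decomposing surface} $S$ is properly embedded and oriented, and meets $\gamma$ in essential arcs and in circles oriented like the sutures. No component of $\partial S$ bounds a disk in $R(\gamma)$, and no component of $S$ is a disk with boundary in $R(\gamma)$. The surface may be empty, disconnected, or have closed components. In the decomposition $M\dec^S M'$, we write $S'_+$ for the copy of $S$ whose normal points out of $M'$, and $S'_-$ for the other copy. Then $S'_\pm$ is added to $R_\pm$, and new sutures appear along $S'_+\cap R_-$ and $S'_-\cap R_+$.

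\begin{defn}
A \emph{hierarchy} of length $n$ is a sequence of decompositions of taut sutured manifolds $M=M_0\dec M_1\dec\dots\dec M_n$ such that $M_n$ is a product. The \emph{depth} $d(M,\gamma)$ is the least length of a hierarchy. We denote by $\C$ the class of taut balanced sutured manifolds with $H_2(M)=0$.
\end{defn}

Hierarchies of the components of $M$ can be run simultaneously, and the resulting length is the largest of their lengths. The components of a member of $\C$ lie in $\C$ by \cite[Proposition 3.12]{J3}, and each has connected boundary.

A \emph{product annulus} is a properly embedded annulus with one boundary circle in $R_+$ and one in $R_-$. Decomposing along it turns its two copies into components of $\gamma'$, whichever orientation it has. Decompositions along incompressible product annuli and along product disks preserve tautness in both directions \cite[Lemma 3.12]{Gabai}. We call $M$ \emph{reduced} if each incompressible product annulus is parallel to a component of $\gamma$.

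A \emph{horizontal surface} is an open incompressible decomposing surface $H$ whose boundary is one circle in each component of $\gamma$, with $[H]=[R_+]$ in $H_2(M,\gamma)$ and $\chi(H)=\chi(R_+)$. It separates $M$ into an upper part containing $R_+$ and a lower part containing $R_-$. We call $M$ \emph{horizontally prime} if one of the two parts is a product for every such $H$.

\begin{defn}
A \emph{block} is a member of $\C$ that is connected, reduced, horizontally prime, and not a product.
\end{defn}

\begin{defn}
Let $S$ be a decomposing surface, and let $W$ be a component of $R(\gamma)$ cut along $\partial S$. We call $W$ a \emph{sink} if it is disjoint from $\gamma$ and either
\begin{enumerate}
\item $W\subset R_+$ and the normal of $S$ points out of $W$ along all of $\partial W$, or
\item $W\subset R_-$ and the normal of $S$ points into $W$ along all of $\partial W$.
\end{enumerate}
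We say that $S$ is \emph{sinkless} if it is open and has no sinks. A hierarchy is sinkless if all of its surfaces are.
\end{defn}

An open surface is sinkless if it meets each component of $R(\gamma)$ only in arcs, or only in parallel, coherently oriented, non-separating circles, provided $R(\gamma)$ is open. So, in a balanced sutured manifold, horizontal surfaces and open groomed or well groomed surfaces are sinkless.

\begin{lem}\label{lem:class}
Let $M\dec^S M'$ be a decomposition with $M$ balanced and $M'$ taut. Then $S$ is incompressible. If $S$ is sinkless or a union of product annuli, then $M'$ is balanced, and $M\in\C$ implies $M'\in\C$.
\end{lem}

\begin{proof}
The boundary of a compressing disk for $S$ would bound a disk in $R(\gamma')$ that is not contained in $S'_\pm$. This disk would contain a circle of $\partial S$. An innermost such circle bounds a disk in $R(\gamma)$ or a disk component of $S$, and both are excluded.

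If $S$ is open, then a closed component of $R_+(\gamma')$ contains a piece of $R_+(\gamma)$ that misses $\gamma$ and $S'_-$, and such a piece is a sink. The same holds for $R_-(\gamma')$. So $R(\gamma')$ is open if $S$ is sinkless. It is clearly open if $S$ is a union of product annuli. In both cases $M'$ is balanced by \cite[Proposition 3.12]{J3}. Since $H_2(S)=0$, the Mayer--Vietoris sequence shows that $H_2(M')$ injects into $H_2(M)$.
\end{proof}

\begin{defn}
A \emph{product $1$-handle} (cf.\ \cite{KM}) is a copy of $B\times I$, where $B$ is a band, attached along the two ends of $B$ times $I$ to two disjoint rectangles in $\gamma$ that are unions of fibres. The attachment respects orientations, $B\times\{1\}$ is added to $R_+$, and $B\times\{0\}$ to $R_-$. A \emph{stabilization} of $M$ is the result of attaching finitely many product $1$-handles in succession.
\end{defn}

A stabilization is undone by decomposing along product disks. Stabilizations of taut, balanced, or product sutured manifolds are again taut, balanced, or products, respectively.

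\begin{lem}\label{lem:stab}
If $M$ has a hierarchy of length $n$, then so does every stabilization $\widehat M$ of $M$. If the first hierarchy is sinkless, then the second can be chosen to be sinkless.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. It is enough to treat one handle. Let $M\dec^S M'$ be the first decomposition. We may assume that $S$ misses the components of $M$ of the form $D^2\times I$.

Suppose that $S$ meets a component $\gamma_0$ of $\gamma$ in circles. Then it does not meet $\gamma_0$ in arcs, so we can slide the circles into a collar of $\partial R_+$ in $R_+$. We still have a decomposing surface, because the suture in $\gamma_0$ bounds no disk. The manifold $M'$ is unchanged: before and after the move, each annulus into which the circles cut a neighbourhood of $\gamma_0$ carries one suture of $M'$. The normal of $S$ along the moved circles points away from $\gamma_0$. Hence each piece of $R_+$ adjacent to one of them either meets $\gamma_0$ or has a boundary circle along which the normal points inwards. So no sink is created.

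We may now assume that $S\cap\gamma$ consists of fibres that miss the feet of the handle. Then $S$ is a decomposing surface in $\widehat M$, and it decomposes $\widehat M$ into a stabilization of $M'$. A piece of $R(\widehat\gamma)$ that misses $\widehat\gamma$ is a piece of $R(\gamma)$ that misses $\gamma$, so again no sink is created. Apply the induction hypothesis to $M'$.
\end{proof}

\section{The rank of sutured Floer homology}

This section lists what we need from Floer theory. Unless one theory is specified, $r(M)$ stands for either $\rk SFH(M,\gamma)$ or $\dim_{\mathbb{C}} SHI(M,\gamma)$. The rank of $SFH$ is taken over $\mathbb{Z}$. It is at most the dimension over any field, so our depth bounds also hold with field coefficients.

A decomposing surface $S$ in general position is \emph{nice} if it is open and, in each component of $R(\gamma)$, the closed curves of $\partial S$ are parallel, coherently oriented and boundary-coherent. A curve is \emph{boundary-coherent} if it is non-zero in $H_1(R(\gamma))$, or is oriented as the boundary of the subsurface that it bounds.

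\begin{thm}\label{thm:floer}
The following hold for $M\in\C$.
\begin{enumerate}
\item $r(M)\ge1$, with equality if and only if $M$ is a product.
\item $r$ is multiplicative under disjoint union.
\item If $M\dec^S M'$, where $S$ is nice and $M'\in\C$, then $r(M')\le r(M)$.
\item If $M$ is a block, then there is a decomposition $M\dec^S M'$ along an open well groomed surface such that $M'$ is taut and $r(M')\le r(M)/2$.
\end{enumerate}
\end{thm}

Part (2) is the K\"unneth formula. For $SFH$, part (1) is \cite[Theorem 1.4]{J2} together with the case $k=0$ of \cite[Proposition 7.6]{J3}, part (3) is \cite[Theorem 1.3]{J2}, and part (4) is \cite[Proposition 7.1]{J3}. For $SHI$, part (1) is \cite[Theorem 7.12]{KM} together with \cite[Theorem 1.2]{GL}, part (3) is \cite[Proposition 7.11]{KM}, and part (4) is \cite[Proposition 5.8]{GL} in the form given in \cite[Proposition 2.4]{Li}. The last result applies because a block has no essential product disks \cite[Lemma 2.13]{J3}.

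\begin{thm}[Juh\'asz]\label{thm:polytope}
Let $r=\rk SFH$, and let $G$ be a block whose boundary has genus $g$.
\begin{enumerate}
\item There is a decomposition $G\dec^S G'$ along an open groomed surface such that $G'$ is taut and $r(G')\le r(G)/(g+1)$.
\item If nice surfaces $S_1$ and $S_2$ with $[S_1]=-[S_2]\neq0$ in $H_2(G,\partial G)$ decompose $G$ into taut manifolds $G_1$ and $G_2$, then $r(G_1)+r(G_2)\le r(G)$.
\item For any balanced sutured manifold, adding two sutures parallel to an existing one doubles $r$.
\end{enumerate}
\end{thm}

Indeed, the sutured Floer polytope of $G$ has the maximal dimension $g=b_1(G)$ by \cite[Theorem 6.1]{J3}. So it has at least $g+1$ vertices, and its opposite faces are disjoint. Parts (1) and (2) now follow from \cite[Propositions 4.15 and 4.12]{J3}. Part (3) is \cite[Proposition 9.2]{J3}.

\begin{lem}\label{lem:horizontal}
Suppose that $M\in\C$ is not horizontally prime. Then there is a sinkless decomposition $M\dec M'$ such that $M'\in\C$ and $r(M'')\le r(M)/2$ for every component $M''$ of $M'$.
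\end{lem}

\begin{proof}
Choose a horizontal surface $H$ whose upper and lower parts $M_+$ and $M_-$ are not products. They are taut because $H$ is incompressible and norm minimizing, so they lie in $\C$. By Theorem \ref{thm:floer}, we have $r(M_+)r(M_-)\le r(M)$ and $r(M_\pm)\ge2$. Each component of $M_\pm$ has $r$ at most $r(M_\pm)$.
\end{proof}

\section{How foliations change under surface decompositions}

\begin{defn}
A \emph{foliation} of $(M,\gamma)$ is a co-oriented codimension one $C^0$ foliation that is transverse to $\gamma$ and has the components of $R(\gamma)$ as leaves, co-oriented inwards along $R_-$ and outwards along $R_+$. We require its restriction to $\gamma$ to be transverse to the fibres, so this restriction has no Reeb components. The foliation is \emph{taut} if each leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.

Compact leaves have \emph{depth} zero. A leaf $\ell$ has depth at most $j+1$ if $\overline\ell\setminus\ell$ is a union of leaves of depth at most $j$. The depth of a foliation is the supremum of the depths of its leaves.
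\end{defn}

Any two fibrations of $\gamma$ by intervals are isotopic, so the choice of fibres is immaterial. If no leaf is a closed surface, then the foliation is taut. Indeed, each non-compact leaf meets a closed transversal, and each compact leaf meets a fibre of $\gamma$.

\begin{thm}\label{thm:spin}
If a balanced sutured manifold has a sinkless hierarchy of length $n$, then it has a foliation of depth at most $n$ in which no leaf is a closed surface. In particular, this foliation is taut.
\end{thm}

The proof uses non-compact manifolds of the following kind. Let $(M',\gamma')$ be a sutured manifold, let $E$ be an oriented surface that need not be compact or connected, and let $\Sigma\subset\partial E$ be a compact $1$-manifold identified with a submanifold of $s(\gamma')$. Form the oriented manifold
\begin{equation}\label{eqn:arms}
U=M'\cup_{\Sigma\times I}(E\times I).
\end{equation}
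We call a component $C$ of $E$ \emph{enclosed} if it is compact and $\partial C\subset\Sigma$.

\begin{lem}\label{lem:arms}
Suppose that no component of $E$ is enclosed. Then $U$ has another description $U=\widehat M\cup_{\widehat\Sigma\times I}(\widehat E\times I)$ of the form \eqref{eqn:arms}, with $\widehat E\subset E$, such that $\widehat M$ is a stabilization of $M'$, no component of $\widehat E$ is enclosed, and each component of $\widehat E$ meets at most one suture of $\widehat M$.
\end{lem}

\begin{proof}
Suppose that a component $C$ of $E$ meets two different sutures. Join them by a band $B\subset C$ whose ends lie in the interior of $\Sigma$. Remove $B\times I$ from $E\times I$ and add it to $M'$. This attaches a product $1$-handle to $M'$ and decreases the number of sutures by one.

Suppose that a component $C_1$ of the closure of $C\setminus B$ is enclosed. If it contains both sides of $B$, then $C=C_1\cup B$ was enclosed. If it contains only one side, then the rest of that boundary circle of $C_1$ is a path in $\Sigma$ between two different sutures. Both are impossible. So we can repeat the operation, and it terminates because there are finitely many sutures.
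\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
We use induction on $n$. For $n=0$, take the product foliation. Let $n\ge1$, and let $M\dec^S M'$ be the first decomposition.

\emph{Step 1: spinning $S$.} Tilt the arcs of $S\cap\gamma$ so that the fibres of $\gamma$ cross them transversely, in the direction of the normal of $S$. The circles of $S\cap\gamma$ can be taken horizontal, and then have the same property because they are oriented like the sutures. Choose $u\colon M\to\mathbb{R}/\mathbb{Z}$ with $S=u^{-1}(0)$, increasing in the normal direction of $S$, such that $0$ is a regular value of $u$ and of its restrictions to $R(\gamma)$, $\gamma$ and $\partial\gamma$. Put
$$N=\bigl(R_-\times(-\infty,0]\bigr)\cup M\cup\bigl(R_+\times[0,\infty)\bigr),$$
and extend $u$ over the two collars by $u(x,t)=u(x)+t$. Adding $R_\pm\times\{\pm\infty\}$ to $N$ gives a sutured manifold $\overline N$ homeomorphic to $M$.

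The surface $L=u^{-1}(0)$ is a closed subset of $N$. The fibres of $\gamma$ extend to a fibration of $\partial N$ by lines. Each line crosses $L$ positively, and is cut by $L$ into compact intervals. The result of splitting $N$ along $L$ is
$$U=\{\,(p,\tau)\in N\times I : u(p)\equiv\tau \bmod 1\,\},$$
and the projection $q\colon U\to N$ is proper.

\emph{Step 2: the structure of $U$.} The part of $U$ over $M$ is $M'$, with $S'_-$ at $\tau=0$ and $S'_+$ at $\tau=1$. To describe the rest, consider the infinite cyclic covers
$$\widetilde R_\pm=\{\,(x,h)\in R_\pm\times\mathbb{R} : u(x)\equiv h\bmod1\,\}.$$
The substitution $h=\tau-t$ identifies the part of $U$ over the upper collar with $\{\tau\ge h\}\subset\widetilde R_+\times I$. It identifies the part over the lower collar with $\{\tau\le h\}\subset\widetilde R_-\times I$. Let
$$E_+=\{h\le0\}\subset\widetilde R_+,\qquad E_-=\{h\ge1\}\subset\widetilde R_-,\qquad E=E_+\sqcup E_-.$$
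Let $\Sigma$ be the union of $\{h=0\}\subset E_+$ and $\{h=1\}\subset E_-$. It is a copy of $\partial S\cap R(\gamma)$.

Then $U$ is the union of $M'$, of $E\times I$, and of the wedges $\{0\le h\le\tau\le1\}$ over $R_+$ and $\{0\le\tau\le h\le1\}$ over $R_-$. The first wedge is a collar on $R_+\cap M'$. It is pinched along $S'_+\cap R_+$ and has a wall of full height along $S'_-\cap R_+$, which is where the decomposition creates sutures. The second wedge is symmetric. Hence $M'$ together with the wedges is a copy of the sutured manifold $(M',\gamma')$, with $R_-(\gamma')$ at $\tau=0$ and $R_+(\gamma')$ at $\tau=1$. The fibres of $\gamma'$ are those of $\Sigma\times I$ and some of the intervals from Step 1. So $U$ has the form \eqref{eqn:arms}.

We claim that no component of $E$ is enclosed. Suppose that $C\subset E_+$ is enclosed, so it is compact and has no point over $\partial R_+$. Let $j\le-1$ be the least integer such that $C$ meets $\{j<h<j+1\}$. A component $W$ of $C\cap\{j\le h\le j+1\}$ is a copy of a component of $R_+$ cut along $\partial S$, and it misses $\gamma$. It contains no point with $h=j$, since $C$ would continue below that regular level. So $h=j+1$ on $\partial W$, and the normal of $S$ points out of $W$ there. Thus $W$ is a sink, a contradiction. For $C\subset E_-$, use the highest level instead of the lowest.

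\emph{Step 3: foliating $U$.} Write $U=\widehat M\cup(\widehat E\times I)$ as in Lemma \ref{lem:arms}. By Lemmas \ref{lem:class} and \ref{lem:stab}, the manifold $\widehat M$ is balanced and has a sinkless hierarchy of length $n-1$. So it has a foliation $\widehat\F$ of depth at most $n-1$ in which no leaf is a closed surface.

Let $C$ be a component of $\widehat E$. If $C$ misses $\widehat\Sigma$, give $C\times I$ the product foliation. Otherwise $C\cap\widehat\Sigma$ lies in a single suture $s$. As $C$ is not enclosed, $H^2(C,C\cap\widehat\Sigma;\mathbb{Z})=0$. So the inclusion of $C\cap\widehat\Sigma$ in the circle $s$ extends to a map $\pi_C\colon C\to s$. The restriction of $\widehat\F$ to $s\times I$ is a foliated $I$-bundle over $s$, and we foliate $C\times I$ by its pull-back under $\pi_C$. These foliations agree with $\widehat\F$ on $\widehat\Sigma\times I$, so together they foliate $U$.

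Let $U_0$ be the union of the components of $U$ that meet $\widehat M$. The maps $\pi_C\times\mathrm{id}$ define a retraction $\rho\colon U_0\to\widehat M$ that takes leaves into leaves. A leaf of $C\times I$ meets every fibre over $C$, so every leaf of $U_0$ meets $\widehat M$. It follows that the leaves of $U_0$ are exactly the sets $\rho^{-1}(\ell)$, where $\ell$ is a leaf of $\widehat\F$.

No leaf of $U$ is a closed surface. Outside $U_0$, this holds because no component of $\widehat E$ is enclosed. Suppose that $\rho^{-1}(\ell)$ is compact. Then so is $\ell$, and hence $\partial\ell$ contains a section of $s\times I$ for some suture $s$. If $s\not\subset\widehat\Sigma$, then $\rho^{-1}(\ell)$ has boundary. Otherwise $s\subset\partial C$ for a component $C$ of $\widehat E$, and $\rho^{-1}(\ell)$ contains a section of $C\times I$ as a closed subset. Then $C$ is compact, so $\partial C\not\subset\widehat\Sigma$, and again $\rho^{-1}(\ell)$ has boundary.

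\emph{Step 4: closing up.} Regluing along $L$ gives a foliation of $N$ in which $L$ is a union of leaves. Its restriction to $\partial N$ is transverse to the lines. Let $D\subset R_+$ be a disk and $h\colon D\to\mathbb{R}$ a lift of $u$. For large integers $m$, the graphs $t=m-h(x)$ are consecutive sheets of $L$ over $D$. Since $\widehat M$ is compact, the slab between two of them is, for large $m$, the part of $\widehat E\times I$ over a lift of $D$. So it is foliated by graphs over $D$. These graphs tend to infinity uniformly as $m\to\infty$. The same holds over $R_-$. Hence adding the components of $R_\pm\times\{\pm\infty\}$ as leaves gives a foliation $\F$ of $\overline N$, and no leaf of $\F$ is a closed surface.

It remains to bound the depth. A leaf that is a closed subset of $N$ can accumulate only on $R_\pm\times\{\pm\infty\}$, so it has depth at most one. This applies to the leaves coming from $U\setminus U_0$, and to $q(\rho^{-1}(\ell))$ when $\ell$ is compact. In general, as $q$ is proper and $\rho$ is continuous, the closure of $q(\rho^{-1}(\ell))$ in $N$ is contained in $q(\rho^{-1}(\overline\ell))$. By induction on $j$, if $\ell$ has depth at most $j$, then $q(\rho^{-1}(\ell))$ has depth at most $j+1$. Thus $\F$ has depth at most $n$.
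\end{proof}

\section{Decompositions along product annuli}

A compressible product annulus in a taut sutured manifold cuts off a cylinder $D^2\times I$, by \cite[Lemma 2.11]{J3}. So non-separating product annuli are incompressible.

\begin{lem}\label{lem:orient}
Let $M\in\C$ be connected, and let $A=A_1\cup\dots\cup A_n$ be a union of disjoint product annuli such that $M\setminus A$ is connected. Then $A$ has an orientation for which it is sinkless.
\end{lem}

\begin{proof}
Orient the annuli arbitrarily for the moment, and write $\partial A_i=a_i^+-a_i^-$ with $a_i^\pm\subset R_\pm$. Let $\mathcal{W}_\pm$ be the set of those components of $R_\pm$ cut along $\partial A$ that miss $\gamma$. For $W\in\mathcal{W}_\pm$, define $v_W\in\mathbb{Z}^n$ by the equation of chains
$$\partial W=\sum_{i=1}^n v_{W,i}\,a_i^\pm.$$

We claim that the vectors $v_W$, for $W\in\mathcal{W}_+\sqcup\mathcal{W}_-$, are linearly independent. Suppose that $\sum c_Wv_W=0$ with integer coefficients, and put
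$$x=\sum_{W\in\mathcal{W}_+}c_Wv_W=-\sum_{W\in\mathcal{W}_-}c_Wv_W.$$
Both $\sum x_ia_i^+$ and $\sum x_ia_i^-$ are boundaries in $\partial M$. Hence $\sum x_i[A_i]$ lies in the kernel of $H_2(M,\partial M)\to H_1(\partial M)$, which is zero because $H_2(M)=0$. The classes $[A_i]$ are independent because $M\setminus A$ is connected, so $x=0$. Therefore $\sum_{W\in\mathcal{W}_\pm}c_WW$ is a $2$-cycle in the open surface $R_\pm$. So every $c_W$ vanishes, proving the claim.

The matrix with rows $v_W$ thus has a non-zero minor that uses all the rows. A non-zero term in the expansion of this minor gives an injective map $W\mapsto i(W)$ with $v_{W,i(W)}\neq0$. In particular, $A_{i(W)}$ is adjacent to $W$. Reorient $A_{i(W)}$ so that its normal points into $W$ if $W\in\mathcal{W}_+$, and out of $W$ if $W\in\mathcal{W}_-$. By injectivity these choices do not conflict, and now no $W$ is a sink.
\end{proof}

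The next lemma is close to a step in the proof of \cite[Proposition 7.6]{J3} and to \cite[Section 3]{AZ}. We prove it in the form that we need.

\begin{lem}\label{lem:one}
Let $M\in\C$ be connected, horizontally prime, and not a product. Let $N$ be obtained from $M$ by decomposing along disjoint incompressible product annuli. Then exactly one component of $N$ is not a product, and that component is horizontally prime.
\end{lem}

\begin{proof}
If all components of $N$ were products, then $M$ would be one. Suppose that two components are not products, or that some component is not horizontally prime. Then we can choose a horizontal surface in each component of $N$ so that neither the union $N_+$ of the upper parts nor the union $N_-$ of the lower parts is a product. In the first case, for example, use a parallel copy of $R_-$ in one non-product component and parallel copies of $R_+$ elsewhere.

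Each chosen surface meets each sutured annulus of its component in one circle. So they glue to a surface $H\subset M$ that meets each component of $\gamma$, and each of the given annuli, in one circle. It satisfies $[H]=[R_+]$ and $\chi(H)=\chi(R_+)$.

A closed component of $H$ would cross a spanning arc of one of the annuli exactly once. As $\partial M$ is connected, it would be non-zero in $H_2(M)$. So $H$ is open. No suture bounds a disk in $M$, so compressing $H$ cannot create a disk or a sphere. A compression would therefore give a surface homologous to $R_+$ of smaller norm. Hence $H$ is incompressible, and it is a horizontal surface.

One of the two parts of $M$ determined by $H$ is therefore a product. Incompressible product annuli in a product are vertical up to isotopy \cite[Section 3]{Wald}, so cutting along them yields products. Thus $N_+$ or $N_-$ is a product, a contradiction.
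\end{proof}

\begin{prop}\label{prop:annuli}
Let $M\in\C$ be connected, horizontally prime, and not a product. Then there is a sinkless decomposition $M\dec^A M'$, along a possibly empty union of product annuli, such that $M'$ is a stabilization of a block $G$ with $r(G)\le r(M)$.
\end{prop}

\begin{proof}
Among the unions $A$ of disjoint product annuli with connected complement, choose one with the most components. This number is at most $b_1(M)$. Orient $A$ by Lemma \ref{lem:orient}. Then $M'\in\C$ is connected, and by maximality every product annulus in $M'$ separates.

By \cite[Proposition 2.15]{J3}, some union $A'$ of disjoint incompressible product annuli decomposes $M'$ into a reduced sutured manifold $N$, which lies in $\C$ by Lemma \ref{lem:class}. By Lemma \ref{lem:one}, applied to $A\cup A'$, one component $G$ of $N$ is a block and the others are products.

Every component of $A'$ separates $M'$. So the closure of each component of $M'\setminus G$ is a product $F\times I$, attached to $G$ along $c\times I$ for a single component $c$ of $\partial F$. The surface $F$ is planar, since a non-separating curve in $F$ would give a non-separating product annulus in $M'$. It is not a disk, since $A'$ is incompressible. Hence $F$ is obtained from a collar of $c$ by attaching bands, and $M'$ is a stabilization of $G$.

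To compare ranks, decompose along the components $A_i$ of $A$ one at a time; their orientations do not affect the result. Each $A_i$ is non-separating in a manifold with vanishing second homology. So $\partial A_i$ is non-zero in the first homology of the boundary, and one of its two circles is non-zero in $H_1(R(\gamma))$. Orient $A_i$ so that the other circle is boundary-coherent. Then $A_i$ is nice. Product disks are also nice, so Theorem \ref{thm:floer}(3) gives $r(G)\le r(M')\le r(M)$.
\end{proof}

\section{Depth of a sutured manifold}

\begin{prop}\label{prop:two}
If $M\in\C$ and $r(M)<2^{k+1}$, then $M$ has a sinkless hierarchy of length at most $2k$.
\end{prop}

\begin{proof}
We use induction on $k$. By Theorem \ref{thm:floer}(1) and (2), we may assume that $M$ is connected and not a product, so $k\ge1$. If $M$ is not horizontally prime, then Lemma \ref{lem:horizontal} and the induction hypothesis give a sinkless hierarchy of length at most $1+2(k-1)$.

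Otherwise, let $M\dec^AM'$ and $G$ be as in Proposition \ref{prop:annuli}. By Theorem \ref{thm:floer}(4) and Lemma \ref{lem:class}, there is a sinkless decomposition $G\dec G'$ with $G'\in\C$ and $r(G')<2^k$. So $G$ has a sinkless hierarchy of length at most $2k-1$. By Lemma \ref{lem:stab}, so does $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Combine Proposition \ref{prop:two} and Theorem \ref{thm:spin}.
\end{proof}

From now on, $r=\rk SFH$. Let $M\in\C$, and let $T$ be a union of disjoint oriented incompressible tori in its interior. We write $M_T$ for the result of decomposing along $T$. It is irreducible and $R(\gamma_T)$ is incompressible. Since $[T]=0$ in $H_2(M)$, a surface homologous to $R(\gamma_T)$ in $M_T$ is homologous to $R(\gamma)$ in $M$. These two surfaces have the same norm, so $M_T$ is taut. It is not balanced when $T\neq\emptyset$, and we never take its Floer homology.

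\begin{lem}\label{lem:torus}
Let $G$ be a block whose boundary is a torus.
\begin{enumerate}
\item If $\partial G$ is compressible, then $G$ has a sinkless hierarchy of length one.
\item Suppose that $\partial G$ is incompressible. Let $T_0$ be a boundary-parallel torus whose normal points away from $\partial G$, and write $G_{T_0}=Q\sqcup X$, where $Q$ is the collar of $\partial G$. Then $Q$ has a hierarchy of length one, and there is a decomposition $X\dec X'$ along an incompressible surface such that $X'\in\C$ and $r(X')\le r(G)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
No suture bounds a disk in $G$. So $s(\gamma)$ consists of $2m\ge2$ parallel essential curves with alternating orientations. Let $\mu$ be their slope.

We use the following observation. Suppose that a decomposing surface $S$ meets $\partial G$ in coherently oriented curves of a slope other than $\mu$, which intersect the sutures minimally. The sutures divide each annulus of $\partial G$ cut along $\partial S$ into rectangles that lie alternately in $R_+$ and $R_-$. One boundary circle of the annulus lies on $S'_+$, and there the new sutures run along the $R_-$ rectangles. The other lies on $S'_-$, and there they run along the $R_+$ rectangles. So after the decomposition, the annulus carries exactly one suture, isotopic to its core.

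In case (1), $G$ is a solid torus and $\mu$ is not the meridian. A meridian disk is sinkless, and by the observation it decomposes $G$ into a ball with one suture.

In case (2), $T_0$ belongs to $R_+$ in $Q$ and to $R_-$ in $X$. Decompose $Q\cong T_0\times I$ along $c\times I$, where $c$ is an essential curve of slope other than $\mu$. Each of the two boundary tori contributes one suture. We get a solid torus with two longitudinal sutures, which is a product.

We have $H_2(X)=0$ and $H_2(X,\partial X)\cong\mathbb{Z}$. Represent a generator by an open, incompressible, norm minimizing surface $S$ whose boundary consists of coherently oriented essential curves, of slope $\lambda$. Decomposing $X$ along $S$ leaves one suture in each annulus of $\partial X$ cut along $\partial S$. Call the result $X(S)$. Its surfaces $R_\pm$ are copies of $S$. It is taut, since a surface homologous to $R_+\cup R_-$ represents $2[S]$ in $X$. So $X(S)\in\C$, and likewise $X(-S)\in\C$. We now identify the underlying manifolds of $X$ and $G$, and view $S$ as a surface in $G$.

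If $\lambda\neq\mu$, then $S$ and $-S$ are nice, and by the observation they decompose $G$ into $X(S)$ and $X(-S)$. By Theorem \ref{thm:polytope}(2), one of these has rank at most $r(G)/2$.

If $\lambda=\mu$, isotope $\partial S$ into one component of $\gamma$ whose suture is oriented like $\partial S$. Then $S$ is nice. After decomposing $G$ along it, one annulus of $\partial G$ cut along $\partial S$ carries $2m+1$ sutures, and the others carry one each. The result is thus $X(S)$ with $m$ additional pairs of parallel sutures. Theorems \ref{thm:polytope}(3) and \ref{thm:floer}(3) give $2^m\,r(X(S))\le r(G)$.
\end{proof}

\begin{prop}\label{prop:three}
For every $M\in\C$ there is a possibly empty union $T$ of disjoint oriented incompressible tori in the interior of $M$ such that $M_T$ has a hierarchy of length at most $\beta(r(M))$. If $T$ is empty, then the hierarchy can be chosen to be sinkless.
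\end{prop}

\begin{proof}
The function $\beta$ is increasing, and
\begin{equation}\label{eqn:beta}
\beta(1)>0,\qquad\beta(2)=2,\qquad\beta(r/2)+1\le\beta(r),\qquad\beta(r/3)+2=\beta(r).
\end{equation}
We use induction on $r=r(M)$. As before, we may assume that $M$ is connected and not a product, so $r\ge2$. All surfaces that we cut along are incompressible. Hence an incompressible torus in the interior of a later piece is incompressible in $M$. It is also disjoint from the earlier surfaces, so we may decompose along it before decomposing along them.

Suppose that $M$ is not horizontally prime, and let $M\dec M'$ be as in Lemma \ref{lem:horizontal}. Let $T$ be the union of the tori given by the induction hypothesis for the components of $M'$. Then $M_T\dec M'_T$ begins a hierarchy of length at most $1+\beta(r/2)\le\beta(r)$.

Otherwise, let $M\dec^AM'$ and $G$ be as in Proposition \ref{prop:annuli}. As $G$ is not a product, $\partial G$ is not a sphere. There are three cases.

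\emph{Case 1: $\partial G$ has genus at least two.} By Theorem \ref{thm:polytope}(1), there is a sinkless decomposition $G\dec G'$ with $G'\in\C$ and $r(G')\le r/3$. Let $T\subset G'$ be given by the induction hypothesis. Then $G_T$ has a hierarchy of length at most $1+\beta(r/3)$. By Lemma \ref{lem:stab}, so does its stabilization $M'_T$. Hence $M_T\dec^AM'_T$ begins a hierarchy of length at most $2+\beta(r/3)=\beta(r)$.

\emph{Case 2: $\partial G$ is a compressible torus.} Take $T=\emptyset$. By Lemmas \ref{lem:torus}(1) and \ref{lem:stab}, the manifold $M$ has a sinkless hierarchy of length $2\le\beta(r)$.

\emph{Case 3: $\partial G$ is an incompressible torus.} Let $T_0$, $Q$, $X$ and $X'$ be as in Lemma \ref{lem:torus}(2). Let $T'\subset X'$ be given by the induction hypothesis, and put $T=T_0\cup T'$. Then
$$M_T=M^{\mathrm{out}}\sqcup X_{T'},$$
where $M^{\mathrm{out}}$ is the part of $M$ outside $T_0$. The surface $A$ decomposes $M^{\mathrm{out}}$ into a stabilization of $Q$. So $M^{\mathrm{out}}$ has a hierarchy of length two, by Lemma \ref{lem:stab}. The decomposition $X_{T'}\dec X'_{T'}$ begins a hierarchy of length at most $1+\beta(r/2)$. Running the two simultaneously gives a hierarchy of $M_T$ of length at most $\max\{2,\,1+\beta(r/2)\}$, which is at most $\beta(r)$ by \eqref{eqn:beta}.

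If $T$ is empty, then Case 3 never occurs in the induction, and every surface used is sinkless.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hier}]
Let $T$ be as in Proposition \ref{prop:three}. Then $M\dec^TM_T$ begins a hierarchy of length at most $\beta(r)+1$. If $M$ contains no incompressible torus, then $T$ is empty, so $M$ has a sinkless hierarchy of length at most $\beta(r)$. Theorem \ref{thm:spin} gives the foliation.
\end{proof}

\begin{rem}
When $T\neq\emptyset$, the first decomposing surface is closed. The definition of depth in \cite{J3} allows this, but Theorem \ref{thm:spin} does not apply to such a hierarchy. We do not know whether the bound $2\log_3r+O(1)$ holds for taut foliations in the presence of incompressible tori, nor whether the base $3$ is optimal for hierarchies.
\end{rem}

\begin{cor}\label{cor:knots}
Let $K$ be a null-homologous knot with irreducible exterior in a rational homology sphere $Y$. Let $R$ be a minimal genus Seifert surface, and put $r=\rk\widehat{HFK}(Y,K,g(K))$. Then $d(Y(K))\le\beta(r)+1$. Furthermore, $R$ is a leaf of a taut foliation of the exterior, transverse to the boundary, of depth at most $2\lfloor\log_2r\rfloor$. If no incompressible torus in the exterior is disjoint from $R$, then the depth can be taken to be at most $\beta(r)$.
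\end{cor}

\begin{proof}
Consider the decomposition $Y(K)\dec^RY(R)$. The manifold $Y(R)$ is taut and balanced, and $H_2(Y(R))\cong H^1(Y,R)=0$. By \cite[Theorem 1.5]{J2}, we have $SFH(Y(R))\cong\widehat{HFK}(Y,K,g(K))$. Let $T\subset Y(R)$ be given by Proposition \ref{prop:three}. The single surface $R\cup T$ decomposes $Y(K)$ into $Y(R)_T$, so $d(Y(K))\le\beta(r)+1$.

Theorems \ref{thm:fol} and \ref{thm:hier} give foliations of $Y(R)$ with the stated depths. They come from Theorem \ref{thm:spin}, so no leaf is a closed surface. Gluing $R_+$ to $R_-$ gives a foliation of the exterior with the same depth. A fibre of $\gamma$ can be closed up to a transversal on the boundary torus, and this meets every compact leaf. So the foliation is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
Suppose that an incompressible torus in the exterior of $K\subset S^3$ misses a Seifert surface. Then every curve on it has linking number zero with $K$. So the torus is not boundary-parallel, and it exhibits $K$ as a satellite with winding number zero. The theorem now follows from Corollary \ref{cor:knots}.
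\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
The unknot is fibred, so assume that $g=g(K)\ge1$. Let $n<2^{k+1}$ be the number of conjugacy classes, and let $R$ be a minimal genus Seifert surface. By \cite[Section 7]{KM}, non-degeneracy implies that the instanton knot homology $KHI(K)$ has dimension at most $2n+1$, and its summands in Alexander gradings $g$ and $-g$ are both isomorphic to $SHI(S^3(R))$. Hence $\dim SHI(S^3(R))\le n<2^{k+1}$. Apply Theorem \ref{thm:fol} to $S^3(R)$, and glue $R_+$ to $R_-$ as in the proof of Corollary \ref{cor:knots}.
\end{proof}

\end{document}
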